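# On the Write Amplification of Randomized Garbage Collection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flash drives and log-structured stores reclaim space by copying live pages out of partly obsolete blocks. How much of this copying can be avoided without knowing future requests? On a large device with utilization $\alpha$, the best deterministic algorithm is known to make $\frac{\alpha}{1-\alpha}$ copies per request in the worst case.

We show that randomization saves exactly half of these copies when blocks are large. With $Z$ pages per block and sufficiently many blocks, the optimal value against an oblivious adversary is $\frac{\alpha}{2(1-\alpha)}-\Theta(1/\sqrt Z)$.

The lower bound holds for all online algorithms and uses a workload that is strictly harder than uniformly random writes. We match it with two new algorithms. Random-Color attains the leading term while writing to one block at a time. Shuffled-Log also attains the order of the second term.

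## 1 Introduction

Garbage collection has been a central concern in storage systems since the introduction of log-structured file systems [14]. In these systems, as in solid-state drives (SSDs), data is written one page at a time, but space is reclaimed one block at a time. The live pages of a block must therefore be rewritten elsewhere before the block can be reused. These rewrites consume bandwidth and wear out flash memory.

Most analyses of garbage collection assume a stochastic workload [4, 5, 13, 15]. Lange, Naor, and Yadgar [7] studied arbitrary request sequences. They proved that no deterministic online algorithm improves on the worst case of Greedy, which always reclaims a block with the fewest live pages, and they discussed the possible benefit of randomization. To our knowledge, the optimal guarantee for randomized algorithms has remained undetermined.

We determine it in this paper. Let $\alpha$ be the fraction of the device that is occupied by live data, and let
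$$\mu=\frac{\alpha}{2(1-\alpha)}.$$
We call the worst-case expected number of rewrites per request the *overhead* of an algorithm. On large devices with large blocks, the optimal deterministic overhead is $2\mu$. We show that the optimal randomized overhead is $\mu$. Thus the optimal *write amplification*, which also counts the requested writes, drops from $\frac1{1-\alpha}$ to $\frac{2-\alpha}{2(1-\alpha)}$. The latter value is also the optimal competitive ratio.

We begin with the lower bound. The obvious candidate for a hard input is the uniform workload, in which the past reveals nothing about the future. It is not the hardest input for any $\alpha$. We use a renewal workload instead, in which the lifetime of a page is distributed like the waiting time in an M/D/1 queue with load $\alpha$.

We then give two algorithms. Random-Color assigns a random color to each newly written block and reclaims the colors in cyclic order. Its overhead tends to $\mu$. Shuffled-Log permutes batches of requests at random and keeps each batch in a circular log of its own. It writes to more blocks at a time, and in return it shows that the $Z^{-1/2}$ term in our lower bound has the right order.

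Table 1 compares these bounds with earlier ones. One moment calculation is deferred to the appendix.

**Table 1.** Optimal number of rewrites per request as the number of blocks, and then the block size, tend to infinity. Here $u\in(0,1)$ solves $u=e^{-(1-u)/\alpha}$.

| Algorithms | Requests | Rewrites per request | $\alpha=0.5$ | $\alpha=0.8$ | $\alpha=0.9$ |
|---|---|---|---|---|---|
| Offline [7] | arbitrary | $0$ | 0 | 0 | 0 |
| Online [5, 13, 16] | uniform | $u/(1-u)$ | 0.26 | 1.69 | 4.18 |
| Deterministic online [7] | arbitrary | $\alpha/(1-\alpha)$ | 1 | 4 | 9 |
| **Randomized online (Theorems 1–3)** | arbitrary | $\alpha/(2(1-\alpha))$ | **0.5** | **2** | **4.5** |

## 2 Related Work

### 2.1 Analyses of Garbage Collection

The cost of Greedy on the uniform workload has been computed by Robinson [13], Bux and Iliadis [4], and Desnoyers [5], among others. Yang, Misra, and Rubenstein [16] prove that Greedy is optimal for that workload. By Yao's principle [17], this yields a lower bound for randomized algorithms, shown in the second row of Table 1. Van Houdt [15] analyzes randomized rules for choosing the block to reclaim, and Lomet and Luo [10] study the separation of hot and cold data. Both analyses concern stochastic requests.

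Worst-case analysis of flash memory goes back to Ben-Aroya and Toledo [3], who study wear leveling. The closest earlier work is that of Lange, Naor, and Yadgar [7], whose problem we consider. Besides the deterministic online bound, they give an offline algorithm with negligible overhead. In later papers they treat wear leveling [8] and algorithms that receive predictions of future requests [9]. Our algorithms use no predictions.

Some of our tools are familiar from other settings. Running a periodic schedule from a random offset is the idea behind the counter algorithms of Reingold, Westbrook, and Sleator [12]. Deciding when to rewrite a single page resembles the inspection problem of Barlow, Hunter, and Proschan [2], which trades the number of inspections against the time a failure goes unnoticed. Our lower bound weights pages by inverse survival probabilities, a standard device in survival analysis. Its lifetime distribution is a discrete form of the Pollaczek–Khinchine distribution [1].

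### 2.2 The SSD Management Problem

A device has $T$ *blocks* of $Z$ *slots* each, and it stores $n$ *pages*. Its *utilization* is $\alpha=n/(TZ)\in(0,1)$. A slot is *clean*, *valid*, or *invalid*, and initially all slots are clean.

The input is a sequence $\sigma$ of write requests. Upon a request to page $p$, the slot holding $p$, if there is one, becomes invalid. The algorithm must write $p$ to a clean slot, which becomes valid. Between requests, it may perform any finite number of the following operations:

- A *rewrite* moves a page to a clean slot and leaves its former slot invalid.
- An *erasure* makes all slots of a block clean. It is allowed only if the block has no valid slot.

To *clean* a block is to rewrite its pages and then erase it. A block is *empty* if all its slots are clean, and *full* if none is. It is *open* while the algorithm is filling it. The goal is to minimize the number of rewrites. An online algorithm must act without knowing future requests.

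## 3 Overhead of SSD Management Algorithms

We write $A(\sigma)$ for the expected number of rewrites of algorithm $A$ on $\sigma$. The adversary is oblivious, so $\sigma$ does not depend on the random choices of $A$.

**Definition 1 (Overhead).** An algorithm $A$ has *overhead* $r$ if there is a constant $\gamma$ such that, for all $\sigma$,
$$A(\sigma)\le r\cdot|\sigma|+\gamma .$$
We denote by $r^*(\alpha,Z,T)$ the infimum of the overheads of randomized online algorithms.

By averaging, the inequality also holds in expectation for a random sequence that is independent of the choices of $A$.

To analyze algorithms, we distinguish between successive contents of the same page.

**Definition 2 (Version).** Each request to a page creates a *version* of it. The version is *live* until the next request to that page, at which point it *dies*.

Rewrites do not create versions. Hence $\sigma$ alone determines which versions are live at any time, and there are at most $n$ of them.

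In asymptotic statements, $\alpha$ is fixed and $T$ ranges over the values for which $\alpha TZ$ is an integer. Hidden constants depend only on $\alpha$.

## 4 Overhead of Randomized Algorithms

### 4.1 A Lower Bound on the Overhead of Randomized Algorithms

Our lower bound places no restriction on how an algorithm groups pages into blocks, how many blocks it keeps open, or whether it erases blocks that are not full.

**Theorem 1 (Lower bound for randomized algorithms).** *For all $\alpha$, $Z$, and $T$,*
$$r^*(\alpha,Z,T)\ \ge\ \mu-\frac{\sqrt2}{\alpha(1-\alpha)^{3/2}\sqrt Z}.$$

The proof assigns a weight to each page. The weight estimates how many slots the page accounts for, including the invalid slots that have accumulated around it. We show that the total weight tends to outgrow the device and that only rewrites can counteract this growth. The workload is chosen so that the same bound limits the effect of a rewrite at every age of the page.

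**The workload.** Fix an integer $m\ge1$. Define $S(a)=1$ for integers $a\le0$, and
$$S(a)=\frac{\alpha}{m}\sum_{j=1}^m S(a-j)\qquad\text{for }a\ge1. \tag{1}$$
All these values are positive. Let $\kappa=2/\alpha^2$.

**Lemma 1 (Survival probabilities).**

1. *$S$ is nonincreasing.*
2. *$S(a-m)\le\kappa\, S(a)$ for all $a$.*
3. *$\sum_{a\ge0}S(a)=1+(m+1)\mu$.*

*Proof.* We have $S(1)=\alpha<S(0)$. For $a\ge1$, equation (1) gives $S(a+1)-S(a)=\frac\alpha m\,(S(a)-S(a-m))$. The first claim follows by induction.

With "$\ge$" in place of "$=$", (1) holds for all integers $a$. Applying it twice yields
$$S(a)\ge\frac{\alpha^2}{m^2}\sum_{i=1}^m\sum_{j=1}^m S(a-i-j).$$
At least half of the pairs $(i,j)$ satisfy $i+j\ge m$, and each of their terms is at least $S(a-m)$. This proves the second claim.

Monotonicity and (1) imply $S(a)\le\alpha S(a-m)$ for $a\ge1$, so $G=\sum_{a\ge1}S(a)$ is finite. Since $\sum_{a\ge1}S(a-j)=j+G$, summing (1) gives $G=\alpha\left(\frac{m+1}2+G\right)$. Thus $G=(m+1)\mu$. ∎

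The request sequence starts with one request to each page and continues with $N$ *rounds*. In each round the adversary *visits* the pages $1,\dots,n$ in order. Every page has an *age*, which is $0$ before the first round. On a visit to a page of age $a$, the adversary uses a fresh coin:

- With probability $q=S(a+1)/S(a)$, it issues no request, and the age becomes $a+1$.
- With probability $1-q$, it requests the page, and the age becomes $0$.

The numbers of rounds between consecutive requests to a page are independent, and each exceeds $a$ with probability $S(a)$. Let $W$ be the number of requests in the $N$ rounds. By Lemma 1 and the elementary renewal theorem [1],
$$\lim_{N\to\infty}\frac{E[W]}{N}=\frac{n}{1+(m+1)\mu}. \tag{2}$$

**Weights.** Fix an online algorithm. We attribute each of its operations to the round of the most recent visit.

Let $J$ be a *window* of at most $m$ consecutive rounds. Just before the first visit of $J$, every page receives weight $1$. A visit that does not result in a request divides the weight of the visited page by $q$. A request or a rewrite resets the weight of the page to $1$.

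The factors $1/q$ telescope. A page of age $a$ that has been visited $i$ times since its weight was last set to $1$ has weight $S(a-i)/S(a)$. Hence, if it has so far been visited at most $j\le m$ times in $J$, its weight $x$ satisfies
$$1\le x\le \frac{S(a-j)}{S(a)}\le\kappa . \tag{3}$$

Rewriting a page of weight $x$ *discards* weight $x-1$. Let $\Lambda_J$ be the total weight discarded in $J$, and let $W_J$ be the number of requests in $J$.

**Lemma 2 (Weight discarded in a window).**
$$E[\Lambda_J]\ \ge\ E[W_J]-(1-\alpha)TZ-\kappa\sqrt{T\cdot E[W_J]}.$$

*Proof.* For a visit to a page of weight $x$, let $\xi=-x$ if the page is requested, and $\xi=x/q-x$ otherwise. Condition on everything before the visit, including the choices of the algorithm. Then
$$E[\xi]=0\qquad\text{and}\qquad E[\xi^2]=x\cdot\frac xq\cdot(1-q)\le\kappa^2(1-q), \tag{4}$$
because (3) applies to both $x$ and $x/q$.

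A visit changes the total weight by $\xi+1$ if it results in a request, and by $\xi$ otherwise. So the total weight $\Phi$ at the end of $J$ satisfies
$$E[\Phi]=n+E[W_J]-E[\Lambda_J]. \tag{5}$$

We now bound $\Phi$ in terms of the size of the device. Give each slot an account, which is set to $0$ at the start of $J$ and whenever its block is erased. On each visit, add $\xi$ to the account of the slot that held the page before the visit.

Consider a slot with account $d$. If the slot is valid, then $1+d$ is the weight of its page. Otherwise there are three cases:

- It was invalidated by a request in $J$ and has not been erased since. Then $1+d=0$.
- It was invalidated by a rewrite in $J$ and has not been erased since. Then $1+d$ is the weight that its page had before the rewrite.
- It is clean, or it has been invalid throughout $J$. Then $1+d=1$.

In all cases $1+d\ge0$. Writing $D_b$ for the sum of the accounts in block $b$, we obtain
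$$\Phi\le TZ+\sum_{b=1}^T D_b .$$

The quantity $\sum_b D_b^2$ is initially $0$. Rewrites leave it unchanged, and erasures cannot increase it. A visit adds $\xi$ to one $D_b$, where $b$ is determined before the coin is tossed. By (4), the visit increases $\sum_b D_b^2$ in conditional expectation by at most $\kappa^2$ times the probability of a request.

It follows that $E[\sum_bD_b^2]\le\kappa^2E[W_J]$ at the end of $J$. By the Cauchy–Schwarz inequality,
$$E[\Phi]\le TZ+\kappa\sqrt{T\cdot E[W_J]} .$$
Together with (5) and $n=\alpha TZ$, this proves the lemma. ∎

It remains to sum over all windows.

*Proof of Theorem 1.* Suppose that the algorithm has overhead $r$. Let $R$ be its number of rewrites in the $N$ rounds, so that $E[R]\le r\,(n+E[W])+\gamma$.

For $i=2-m,\dots,N$, let $J_i=\{i,\dots,i+m-1\}\cap\{1,\dots,N\}$. These are $N'=N+m-1$ windows, each with its own weights, and every round lies in exactly $m$ of them.

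Consider a rewrite of a page of age $a$ in round $t$. It lies in the windows $J_{t-j+1}$ for $j=1,\dots,m$. In $J_{t-j+1}$, the page has been visited at most $j$ times. By (3), the total weight that this rewrite discards over all windows is at most
$$\sum_{j=1}^m\left(\frac{S(a-j)}{S(a)}-1\right).$$
This sum is $0$ for $a=0$. For every $a\ge1$ it equals $\frac m\alpha-m=\frac m{2\mu}$, by (1).

We sum Lemma 2 over the windows. Using $\sum_iW_{J_i}=mW$ and the Cauchy–Schwarz inequality, we get
$$\frac m{2\mu}E[R]\ \ge\ mE[W]-N'(1-\alpha)TZ-\kappa\sqrt{TN'\cdot mE[W]} .$$
Divide by $mE[W]$ and let $N\to\infty$. By (2),
$$\frac r{2\mu}\ \ge\ 1-(1-\alpha)TZ\,\eta_m-\kappa\sqrt{T\eta_m},\qquad\text{where }\ \eta_m=\frac{1+(m+1)\mu}{mn}.$$
This holds for every $m$. As $m\to\infty$, $\eta_m$ tends to $\mu/n=\frac1{2(1-\alpha)TZ}$. Hence
$$\frac r{2\mu}\ \ge\ \frac12-\frac{\kappa}{\sqrt{2(1-\alpha)Z}} .$$
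Substituting $\kappa=2/\alpha^2$ and $2\mu=\alpha/(1-\alpha)$ gives the theorem. ∎

One may also allow an algorithm to hold pages in a buffer while it erases blocks, provided that it writes them back before the next request. The proof covers this variant without change, since every page is in a slot whenever a coin is tossed. The algorithms below need no buffer.

### 4.2 An Algorithm with One Open Block: Random-Color

Suppose that every block is cleaned once per period. If the schedule is known, the adversary can invalidate each slot just after it has been filled, and the slot is then wasted for a whole period. If the position of each version in the schedule is random, the slot is wasted for half a period on average. The same spare space then supports a period that is twice as long.

Let $\ell=\lceil\sqrt T\rceil$ and $s=\sqrt{T\ln T}$. Let $k$ be the largest integer with
$$\frac{k\ell}2+k+s+\ell+1\le(1-\alpha)T. \tag{6}$$
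We assume that $T$ is large enough that $k\ge1$. Then
$$k\ell\le2T\qquad\text{and}\qquad k\ell=2(1-\alpha)T-O\left(\sqrt{T\log T}\right). \tag{7}$$

Every nonempty block has a *color* in $\{0,\dots,k-1\}$. To *sweep* color $c$, the algorithm takes the blocks that currently have color $c$ and cleans them one after another. It writes their pages consecutively into empty blocks, which receive color $c$. If the last of these blocks is not full, its remaining slots stay unused until it is erased.

Random-Color divides the input into rounds of $\ell Z$ requests. In round $t$ it proceeds as follows:

1. Write the requests consecutively into $\ell$ empty blocks. Give each of these blocks an independent, uniformly random color.
2. Sweep color $t\bmod k$.
3. If fewer than $\ell+1$ blocks are now empty, sweep every color.

At most one block is open at any time.

**Theorem 2 (Overhead of Random-Color).** *For every $Z$ and all sufficiently large $T$, Random-Color never runs out of space and has overhead*
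$$\mu+O\left(\sqrt{\log T/T}\right).$$

*Proof.* We first show that every round starts with at least $\ell+1$ empty blocks. This holds initially. If it holds for some round, then at least one block is empty after Step 1.

One empty block suffices for a sweep. Indeed, while the $j$-th block is being cleaned, at most $j$ blocks have been taken and $j-1$ have been erased. For the same reason, a completed sweep does not reduce the number of empty blocks.

After Step 2 or Step 3, each color has at most one block that is not full. If all colors are swept, no invalid slot remains, so at most $\alpha T+k$ blocks are nonempty. By (6), this leaves at least $\ell+1$ empty blocks.

Now fix $\sigma$. A version keeps the color of the block to which it was first written. At most $n$ versions are live at the end of round $t$, and each has color $t\bmod k$ with probability $1/k$. So Step 2 performs at most $n/k$ rewrites in expectation.

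Next we bound the probability that Step 3 sweeps. Slots vacated by rewrites are erased within the same sweep. Therefore, every slot that is invalid after Step 2 is the last slot of a version with the following property: the version died in some round $t-j$ with $0\le j<k$, and its color is none of $t-j,\dots,t$ modulo $k$.

Let $Y$ be the number of versions with this property. At most $\ell Z$ versions die per round, so
$$E[Y]\le\ell Z\sum_{j=0}^{k-1}\left(1-\frac{j+1}k\right)\le\frac{k\ell Z}2 .$$

Write $Y=\sum_iY_i$, where $Y_i$ is the contribution of the versions created by the $i$-th group of $Z$ requests. Each $Y_i$ depends only on the color drawn for that group, so these variables are independent. Moreover, $0\le Y_i\le d_i$, where $d_i\le Z$ is the number of versions of the group that die in rounds $t-k+1,\dots,t$. The $d_i$ are determined by $\sigma$, and $\sum_id_i^2\le Z\cdot k\ell Z\le2TZ^2$. Hoeffding's inequality [6] gives
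$$P\big(Y>E[Y]+sZ\big)\le\exp\left(-\frac{2s^2Z^2}{2TZ^2}\right)=\frac1T .$$

Outside this event, the number of nonempty blocks after Step 2 is at most
$$\frac{n+Y}Z+k\ \le\ \alpha T+\frac{k\ell}2+s+k\ \le\ T-\ell-1 .$$
So Step 3 sweeps with probability at most $1/T$, and then it performs at most $n$ rewrites.

An incomplete last round causes no rewrites. Hence the overhead is at most
$$\frac1{\ell Z}\left(\frac nk+\frac nT\right)=\frac{\alpha T}{k\ell}+\frac\alpha\ell ,$$
and the theorem follows from (7). ∎

### 4.3 Trading Open Blocks for Overhead: Shuffled-Log

Theorems 1 and 2 agree in the limit of large blocks. We now show that a further $\Omega(1/\sqrt Z)$ rewrites per request can be saved. If versions are spread over blocks at random, then some blocks lose more pages than others, whatever the requests are. It pays to clean those blocks first.

Let
$$B=\lceil T^{2/3}\rceil,\qquad M=BZ,\qquad\epsilon=T^{-1/3},\qquad\beta=\frac{\alpha T}{T-3B-1}.$$
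We assume that $T$ is large enough that $B\ge8$ and $\alpha<\beta<1$. Note that $n/B\le MT/B^2\le\epsilon M$.

Shuffled-Log groups versions into *cohorts* of $M$ members. One cohort is *current*, and the others are *sealed*. To start a cohort, the algorithm reserves $B$ empty blocks and draws an independent, uniformly random bijection $\pi$ from $\{1,\dots,M\}$ to their slots. The $i$-th member of the cohort is written to slot $\pi(i)$. Positions within a block serve only as labels, so each block can still be filled in physical order.

The blocks of a sealed cohort are ordered from front to back. Their valid and invalid slots, in this order, form the *log* of the cohort. We write $K$ for the length of the log and $y$ for the number of live members.

After starting the first cohort, the algorithm serves each request as follows:

1. Write the new version as the next member of the current cohort. If it is the $M$-th member, seal the cohort.
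2. For each sealed cohort:
   - (a) If this is the first execution of Step 2 for the cohort in which $y\le\beta M$, sort its blocks by their numbers of valid slots. Put the smallest at the front, and break ties by the previous order. This moves no data.
   - (b) While $K\ge y/\beta+Z$, clean the front block and remove it from the log. Append its pages, in order, to the back of the log, taking an empty block when necessary.
3. If there is no current cohort, start one. If there are then $B$ sealed cohorts, *dissolve* the one with the fewest live members, choosing the oldest in case of a tie. That is, rewrite its live members, in order of page number, as the first members of the new cohort, and erase its blocks.

A dissolved cohort has at most $n/B\le\epsilon M$ live members, so they do not fill the new cohort. No block of a cohort is cleaned in Step 2(b) before the cohort has been sorted, because until then $K=M<y/\beta$. In Step 2(b) the front block is full. If $y\ge1$, then $K>Z$, so it is not the back block.

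**Lemma 3 (Space used by Shuffled-Log).** *Shuffled-Log never runs out of space.*

*Proof.* After Step 2, a sealed cohort has $K<y/\beta+Z$ and thus occupies at most $y/(\beta Z)+2$ blocks. There are at most $B$ sealed cohorts, so together they occupy at most
$$\frac n{\beta Z}+2B=T-B-1$$
blocks. Including the $B$ blocks of the current or newly started cohort, at most $T-1$ blocks are in use.

Step 1 takes no further block. Cleaning a block in Step 2(b) takes at most one block and then releases one. ∎

To count the rewrites in Step 2(b), we use a potential function for each sealed cohort. Let $\Psi$ be the average, over its live members, of the number of slots behind the member in the log. If no member is live, let $\Psi=0$.

Before sorting, and as long as some member is live, the expected potential is $(M-1)/2$. The next lemma, proved in the appendix, bounds it after sorting.

**Lemma 4 (Potential after sorting).** *Let $1\le y\le\beta M$. Suppose that the valid slots of $B$ full blocks form a uniformly random set of size $y$. Then, after sorting,*
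$$E[\Psi]\le\frac M2\left(1-\frac{(1-1/B)(1-\beta)}{\sqrt{12(1-\beta)Z+1}}\right).$$

**Lemma 5 (Rewrites within a cohort).** *For every request sequence and every cohort, the expected number of rewrites in Step 2(b) for that cohort is at most $r_\beta M$, where*
$$r_\beta=\frac{\beta}{2(1-\beta)}-\frac{(1-1/B)\,\beta}{2\sqrt{12(1-\beta)Z+1}} .$$

*Proof.* Fix $\sigma$. It determines the list of members of every cohort and the times at which they die. It also determines the times at which each cohort is sealed, sorted, and dissolved. None of these depends on the random bijections.

If the cohort is never sorted, or has no live member when it is sorted, then Step 2(b) rewrites nothing. Since $r_\beta\ge0$, we may assume otherwise.

Name each member by its initial position among the $M$ slots. Since $\pi$ is uniform, the names of the dying members are drawn uniformly without replacement. In particular, Lemma 4 applies at the time of sorting. Furthermore, the log, viewed as a list of names and invalid slots, is a function of the sequence of names that have died so far. Given that sequence, the next member to die is uniform among the live ones.

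After sorting, the potential changes in two ways.

*A member dies.* Its slot remains in the log, so no other member is affected. Removing a uniformly random term from an average of at least two terms preserves the average in expectation. If the last member dies, $\Psi$ becomes $0$. In both cases $\Psi$ does not increase in expectation.

*The front block is cleaned.* We remove its slots from the log one at a time. Removing an invalid slot from the front does not change $\Psi$. Removing a valid slot moves its member from the front to the back. That member loses the $K-1$ slots behind it, and each of the other $y-1$ live members gains one. So $\Psi$ decreases by $(K-y)/y$.

When the cleaning of the block begins, we have $K\ge y/\beta+Z$, and $K$ decreases by at most $Z$ while it lasts. Hence every rewrite decreases $\Psi$ by at least $(1-\beta)/\beta$.

Since $\Psi$ is nonnegative, the expected number of rewrites is at most $\beta/(1-\beta)$ times the expected potential after sorting. By Lemma 4, this is at most $r_\beta M$. ∎

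**Theorem 3 (Overhead of Shuffled-Log).** *For every $Z$ and all sufficiently large $T$, Shuffled-Log has overhead*
$$\mu-\frac{\alpha}{2\sqrt{12(1-\alpha)Z+1}}+O\left(T^{-1/3}\right).$$

*Proof.* Every cohort that is sealed has received at least $(1-\epsilon)M$ members in Step 1. So at most $|\sigma|/((1-\epsilon)M)$ cohorts are ever sealed. Each of them causes at most $r_\beta M$ expected rewrites in Step 2(b) and at most $\epsilon M$ rewrites when it is dissolved. The overhead is therefore at most $(r_\beta+\epsilon)/(1-\epsilon)$.

Since $\beta\ge\alpha$, we have
$$r_\beta\le\frac\beta{2(1-\beta)}-\frac{\alpha}{2\sqrt{12(1-\alpha)Z+1}}+\frac1{2B}.$$
The theorem follows from $\beta=\alpha+O(T^{-1/3})$. ∎

### 4.4 Optimal Overhead and Competitiveness

Theorems 1 and 3 together give our main result.

**Corollary 1 (Optimal randomized overhead).** *For fixed $\alpha$, both the lower and the upper limit of $r^*(\alpha,Z,T)$ as $T\to\infty$ are*
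$$\frac{\alpha}{2(1-\alpha)}-\Theta\left(\frac1{\sqrt Z}\right).$$

We can also compare online and offline algorithms by their total numbers of page writes. Let $\mathrm{OPT}(\sigma)$ be the minimum number of rewrites needed to serve $\sigma$. Call $A$ *$c$-competitive* if, for some $\gamma$ and all $\sigma$,
$$|\sigma|+A(\sigma)\le c\,\big(|\sigma|+\mathrm{OPT}(\sigma)\big)+\gamma .$$

**Corollary 2 (Optimal competitive ratio).** *For fixed $\alpha$ and $T\to\infty$, the optimal randomized competitive ratio is $\frac{2-\alpha}{2(1-\alpha)}-\Theta(1/\sqrt Z)$.*

*Proof.* An algorithm with overhead $r$ is $(1+r)$-competitive.

For the converse, we need the fact that the offline overhead vanishes. This is due to Lange, Naor, and Yadgar [7], and we include a short argument for completeness. Form and dissolve cohorts as Shuffled-Log does, but choose $\pi$ so that the members of each cohort are arranged in order of death. Replace Step 2 by erasing every block of a sealed cohort that has no valid slot.

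A sealed cohort then occupies at most $y/Z+1$ blocks, so the count in Lemma 3 still applies. Only dissolutions cause rewrites, and thus $|\sigma|+\mathrm{OPT}(\sigma)\le|\sigma|/(1-\epsilon)$.

It follows that a $c$-competitive algorithm has overhead $c/(1-\epsilon)-1$. Hence $c\ge(1-\epsilon)(1+r^*)$, and Corollary 1 completes the proof. ∎

## 5 Discussion

On large devices with large blocks, randomization halves the worst-case number of rewrites, and no online algorithm can save more. One open block is enough to achieve this. In this limit, separating hot from cold data cannot improve the worst-case guarantee, although it helps on many particular workloads.

The uniform workload is strictly easier than the worst case. In the notation of Table 1, let $x=\ln(1/u)$, so that $\alpha=(1-e^{-x})/x$. Then $u/(1-u)<\mu$ is equivalent to $x<\sinh x$, which holds for all $x>0$. At high utilization, however, the difference is small. For $\alpha=0.9$, Random-Color has an expected write amplification of at most $5.5$ on every sequence in the limit. Greedy has $5.18$ on the uniform workload and $10$ in the worst case.

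Three questions remain. First, our bounds on the coefficient of $Z^{-1/2}$ differ by a factor that depends on $\alpha$, and we do not determine the exact optimum for a fixed block size. Second, we do not know whether a saving of order $Z^{-1/2}$ is possible with a bounded number of open blocks. Third, our guarantees assume that the requests do not depend on the random choices of the algorithm. As in wear leveling for security-critical memories [11], deliberately hostile inputs are of interest, and it is open what can be guaranteed against an adversary that observes the latency of its requests.

## Appendix

**Lemma 4 (Potential after sorting).** *Let $1\le y\le\beta M$. Suppose that the valid slots of $B$ full blocks form a uniformly random set of size $y$. Then, after sorting,*
$$E[\Psi]\le\frac M2\left(1-\frac{(1-1/B)(1-\beta)}{\sqrt{12(1-\beta)Z+1}}\right).$$

*Proof.* Let $X_i$ be the number of valid slots in the $i$-th block before sorting. Let $p=y/M$ and $D=X_1-X_2$.

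The quantity $y\Psi$ counts the pairs that consist of a valid slot and a slot behind it. The expected number of such pairs that lie within one block is $y(Z-1)/2$. After sorting, the number of pairs that span two blocks is
$$Z\sum_{i<j}\min(X_i,X_j)=\frac{Z(B-1)y}2-\frac Z2\sum_{i<j}|X_i-X_j| .$$
By symmetry,
$$E[\Psi]=\frac{M-1}2-\frac{B-1}4\cdot\frac{E|D|}p . \tag{8}$$

To bound $E|D|$, pair the $j$-th slot of the first block with the $j$-th slot of the second, for $j=1,\dots,Z$. Let $H$ be the number of these pairs with exactly one valid slot. Exchanging the two slots of any pair preserves the distribution. So, given $H$, the variable $D$ is distributed as a sum of $H$ independent uniform signs. Writing $h=E[H]$, we get
$$E[D^2]=h\qquad\text{and}\qquad E[D^4]=3E[H(H-1)]+h .$$

Direct counting gives
$$h=\frac{2Zy(M-y)}{M(M-1)}\ge2Zp(1-p)>0$$
and
$$E[H(H-1)]=\frac{4Z(Z-1)\,y(y-1)(M-y)(M-y-1)}{M(M-1)(M-2)(M-3)}\le\frac{M(M-1)}{(M-2)(M-3)}\,h^2\le2h^2,$$
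where the last step uses $M\ge8$.

By Hölder's inequality, $E[D^2]\le(E|D|)^{2/3}(E[D^4])^{1/3}$. Hence $E|D|\ge h/\sqrt{6h+1}$. The function $t\mapsto t/\sqrt{6t+1}$ is increasing, and $p\le\beta<1$. Therefore
$$\frac{E|D|}p\ \ge\ \frac{2Z(1-p)}{\sqrt{12Zp(1-p)+1}}\ \ge\ \frac{2Z(1-p)}{\sqrt{12Z(1-p)+1}}\ \ge\ \frac{2Z(1-\beta)}{\sqrt{12Z(1-\beta)+1}} .$$
Substituting this into (8) and using $(B-1)Z=(1-1/B)M$ proves the lemma. ∎
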